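\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\defeq}{\triangleq}

\begin{document}
\title{Gaussian Codes Achieve the Secure GDoF Region of One-Hop Networks with Finite Precision CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A helper that aligns its jamming with the interference can remove the loss in generalized degrees-of-freedom (GDoF) caused by secrecy, but alignment needs exact channel state information at the transmitters (CSIT). We determine what is possible when the fading gains are known to the transmitters only to finite precision. The network may have any number of transmitters, helpers, receivers and antennas, arbitrary link strengths, and a message from any transmitter to any receiver. Each receiver's messages must be secret from all the other receivers together. We show that the secure GDoF region is a polytope given by one explicit family of inequalities, and that it approximates the secure capacity region to within $O(\log\log \mathrm{SNR})$ bits. Gaussian codebooks, artificial noise and power control achieve the whole region, so structured codes bring no GDoF gain in any such network. For the $K$-user interference channel it follows that helpers can remove the secrecy penalty if and only if treating interference as noise, with time sharing, is optimal without secrecy. The converse rests on a property of arbitrary codes: every receiver has a floor, above which it can decode all inputs and below which it sees only noise.
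\end{abstract}

\section{Introduction}

The cost of secrecy has been a central question of information theory since the works of Shannon \cite{Shannon} and Wyner \cite{Wyner}. In wireless networks, cooperative jamming reduces this cost \cite{TY,LE,Tang}, and it is especially effective when the jamming is structured and aligned with the signal that it protects \cite{HY,XU14,XU15,Chen,CG}. Chen and Li \cite{CL} found that the cost can even vanish. For almost all gains, one helper raises the secure sum generalized degrees-of-freedom (GDoF) of the symmetric two-user interference channel to the ``W'' curve of the channel without secrecy \cite{ETW}. They proposed extending this to other channels.

Such results assume that the transmitters know the gains exactly. The standard test of robustness is finite precision channel state information at the transmitters (CSIT), for which Davoodi and Jafar developed the aligned images bounds \cite{DJ}. Using these bounds, Chan, Geng and Jafar \cite{CGJ} found a range of link strengths in which treating interference as noise (TIN), with power control and jamming, gives the secure GDoF region. The work closest to ours is that of Chan and Jafar \cite{CJ}. They asked how much of the benefit of structured codes survives channel uncertainty, and showed that none does in the Z channel. To our knowledge, the region for general strengths was unknown even for the fully connected two-user channel.

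This work determines the region for all one-hop networks with memoryless fading. Interference, broadcast, multiple access, cellular and X networks are included, with any helpers, eavesdroppers and antennas. Each receiver's messages are protected against the other receivers jointly, which for two receivers is the usual constraint. Two consequences concern helpers. First, the best that helpers can achieve in a $K$-user interference channel is exactly the time-shared TIN region. Second, the helper of \cite{CL} adds nothing to the sum GDoF when the cross strength $\alpha$ is at most $4/3$, and attains half of the ``W'' curve when $\alpha\ge4/3$.

The scheme combines known ingredients: Gaussian jamming \cite{TY}, jamming codewords that the intended receiver decodes \cite{LE,Tang}, and multiple access resolvability \cite{Steinberg,HK}. The main new step is in the converse. We start from a collision estimate, the mechanism behind aligned images \cite{DJ} and behind projection theorems in fractal geometry \cite{Kaufman,FH}. We then keep track of the scale that dominates this estimate, separately for each input realization, antenna and time. That scale acts as a noise floor, and it lets us read the power allocation of a Gaussian scheme off an arbitrary code.

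Sections~\ref{sec:model} and~\ref{sec:main} give the model and the results, and Section~\ref{sec:example} works through an example. Sections~\ref{sec:ach}--\ref{sec:det} prove achievability, Sections~\ref{sec:conv} and~\ref{sec:floor} prove the converse, and the appendices prove the corollaries. We write $\Hen$, $\hen$ and $\Imu$ for entropy, differential entropy and mutual information, all in bits. Also, $[M]=\{1,\dots,M\}$, $x^+=\max\{x,0\}$, and the subscript $-k$ collects all receivers other than $k$.

\section{System model}\label{sec:model}

There are $M$ transmitters and $K\ge2$ receivers. Transmitter $i$ has the antenna set $\Tc_i$ and receiver $k$ has the antenna set $\Rc_k$. Their disjoint unions are $\Tc$ and $\Rc$, and $\Tc_\Sc\defeq\bigcup_{i\in\Sc}\Tc_i$ for $\Sc\subseteq[M]$. At time $t\in[n]$, antenna $a\in\Rc$ observes
\begin{equation}
y_a(t)=\sum_{j\in\Tc}\sqrt{P^{\alpha_{aj}}}\,g_{aj}(t)\,x_j(t)+z_a(t).
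\end{equation}
The link strengths $\alpha_{aj}\ge0$ are arbitrary, the noises are independent $\mathcal N(0,1)$, and $\frac1n\sum_t\E x_j(t)^2\le1$. Put
\[
L\defeq\tfrac12\log P,\qquad A\defeq\max\{1,\max_{a,j}\alpha_{aj}\},
\]
and assume $L\ge2$.

The gains $g_{aj}(t)$ are mutually independent, and identically distributed over $t$. Each has density at most $\rho$ and second moment at most $\rho$, where $\rho\ge1$ does not depend on $P$. The receivers know the collection $G$ of all gains, while the transmitters know only its distribution. This is \emph{finite precision CSIT}. For example, each gain may be uniform on a fixed, arbitrarily short interval around a known value. A link with $\alpha_{aj}=0$ may also be absent, since its density is never used.

Transmitter $i$ has a uniform message $w_{ki}$ of rate $R_{ki}\ge0$ for receiver $k$. Its inputs are functions of its own messages and its private randomness. All messages and private randomness are independent of each other and of $(G,z)$. Let $w_k=(w_{ki})_i$, and let $y_k$ denote the outputs of receiver $k$ over the block. A rate tuple is \emph{achievable} if there are codes for which, as $n\to\infty$, each receiver $k$ decodes $w_k$ with vanishing error probability and
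\begin{equation}\label{eq:secrecy}
\tfrac1n\,\Imu(w_k;y_{-k}\mid G)\to0,\qquad k\in[K].
\end{equation}
The secure GDoF region $\Dc$ is the set of limits of $R(P)/L$ as $P\to\infty$, with each $R(P)$ achievable.

A particular network is obtained by giving its unused messages rate zero. Thus a helper is a transmitter with no message, and an external eavesdropper is a receiver with no message. We abbreviate $R_k(\Sc)=\sum_{i\in\Sc}R_{ki}$, and likewise for other rate tuples. Constants in $O(\cdot)$ depend only on the antenna numbers, the strengths and $\rho$.

\section{Main result}\label{sec:main}

We say that a signal of amplitude $2^{-vL}$ is sent at \emph{depth} $v$. Over link $(a,j)$ it arrives at \emph{level} $\alpha_{aj}-v$.

A \emph{state} consists of a floor $s_a\in[0,A]$ for each receive antenna and a depth $q_{kj}\in[0,A]$ for each receiver $k$ and transmit antenna $j$, subject to
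\begin{equation}\label{eq:state}
q_{kj}\ge e_{\ell j}\quad\text{for all }\ell\ne k,\qquad\text{where}\quad e_{\ell j}\defeq\max_{a\in\Rc_\ell}(\alpha_{aj}-s_a)^+ .
\end{equation}
Here $e_{\ell j}$ is the depth to which receiver $\ell$ sees antenna $j$. Condition \eqref{eq:state} says that a signal sent to receiver $k$ at depth $q_{kj}$ stays under the floors of all other receivers. Let $p_{kj}\defeq\max\{q_{kj},e_{kj}\}$. Let $q_k^\Sc$ be the vector $q_k=(q_{kj})_j$ with $q_{kj}$ replaced by $p_{kj}$ for $j\in\Tc_\Sc$.

For a matrix $[\gamma_{aj}]$, let $\nu[\gamma_{aj}]$ be the largest sum of entries with at most one entry in each row and column; the empty sum is allowed. Define
\begin{align}
\psi_\Bc(v)&\defeq\nu[\alpha_{aj}-v_j]_{a\in\Bc,\,j\in\Tc},\qquad \psi_{-k}\defeq\psi_{\Rc\setminus\Rc_k},\\
b_k(\Sc)&\defeq\nu[\alpha_{aj}-s_a-q_{kj}]_{a\in\Rc_k,\,j\in\Tc_\Sc},\\
c_k(\Sc)&\defeq\psi_{-k}(q_k)-\psi_{-k}(q_k^\Sc)\ \ge0 .
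\end{align}
The number $b_k(\Sc)$ measures what the transmitters in $\Sc$ can deliver to receiver $k$, and $c_k(\Sc)$ measures what they reveal to the others.

Let $\Dc^*$ be the set of tuples $d=(d_{ki})\ge0$ for which some probability distribution on states satisfies
\begin{equation}\label{eq:region}
\boxed{\ \sum_{i\in\Sc}d_{ki}\ \le\ \E\big[b_k(\Sc)-c_k(\Sc)\big]\qquad\text{for all }k\in[K],\ \Sc\subseteq[M].\ }
\end{equation}
The states form a polytope, on which the vector $\varphi=(b_k(\Sc)-c_k(\Sc))_{k,\Sc}$ is continuous and piecewise affine. The possible values of $\E\varphi$ therefore form a polytope $\mathcal P$, spanned by the values of $\varphi$ at the vertices of the affine pieces. Hence \eqref{eq:region} is a finite linear program and $\Dc^*$ is a polytope. It contains $0$, since the state with all entries $A$ has $\varphi=0$.

\begin{theorem}\label{thm:main}
Every network of Section~\ref{sec:model} has $\Dc=\Dc^*$. More precisely, there is a constant $\kappa$, independent of $P$, such that:
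\begin{enumerate}
\item[(a)] For each $d\in\Dc^*$ the rates $(d_{ki}L-\kappa)^+$ are achievable, even with $\Imu(w_k;y_{-k}\mid G)\to0$.
\item[(b)] Every achievable rate tuple is within distance $\kappa\log L$ of $L\Dc^*$.
\end{enumerate}
\end{theorem}

Part (a) is proved in Section~\ref{sec:ach} and part (b) in Section~\ref{sec:conv}.

Consider now the $K$-user interference channel with single antennas, in which only the messages $w_{kk}$ are present. Write $d_k=d_{kk}$. The region $\Dc_{\rm TIN}$ of TIN with power control \cite{GNAJ} and time sharing is the convex hull of the points satisfying
\begin{equation}\label{eq:tin}
0\le d_k\le\Big(\alpha_{kk}-v_k-\max_{j\ne k}(\alpha_{kj}-v_j)^+\Big)^+,\qquad k\in[K],
\end{equation}
for some $v\in[0,A]^K$.

\begin{corollary}\label{cor:tin}
Add any helpers, with any antennas and strengths, to a $K$-user interference channel. Then $\Dc\subseteq\Dc_{\rm TIN}$. Equality holds for a suitable choice of $K$ single-antenna helpers. Consequently, helpers can restore the whole GDoF region of the channel without secrecy if and only if that region, under the same CSIT, equals $\Dc_{\rm TIN}$.
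\end{corollary}
\begin{proof}
See Appendix~\ref{app:tin}.
\end{proof}

Geng and Jafar \cite{GJ} showed that secrecy costs nothing under the sufficient condition of \cite{GNAJ} for TIN to be optimal. Corollary~\ref{cor:tin} shows that in our model the optimality of time-shared TIN is necessary, whatever helpers are used.

\begin{corollary}\label{cor:sym}
Let $K=2$, $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha$. With the helper of \cite{CL}, which has $\alpha_{13}=\alpha_{23}=\alpha$, the secure sum GDoF is
\[
d_{\rm sum}=\begin{cases}2|1-\alpha|,&0\le\alpha\le4/3,\\ \alpha/2,&4/3\le\alpha\le2,\\ 1,&\alpha\ge2.\end{cases}
\]
Without a helper, it is $2|1-\alpha|$ for $\alpha\le4/3$ and $(2-\alpha)^+$ for $\alpha\ge4/3$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:sym}.
\end{proof}

Table~\ref{tab:sym} compares these values with \cite{CL}. Without secrecy, the ``W'' curve remains achievable under finite precision CSIT, because the scheme of \cite{ETW} needs only the link strengths. So the secrecy penalty returns for every $\alpha>1/2$.

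\begin{table}[h]
\caption{Secure sum GDoF of the symmetric two-user channel.}\label{tab:sym}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Range of $\alpha$&$[0,\frac12]$&$[\frac12,\frac23]$&$[\frac23,1]$&$[1,\frac43]$&$[\frac43,2]$&$[2,\infty)$\\\hline
Helper, perfect CSIT \cite{CL}&$2-2\alpha$&$2\alpha$&$2-\alpha$&$\alpha$&$\alpha$&$2$\\\hline
Helper, finite precision&$2-2\alpha$&$2-2\alpha$&$2-2\alpha$&$2\alpha-2$&$\alpha/2$&$1$\\\hline
No helper, finite precision&$2-2\alpha$&$2-2\alpha$&$2-2\alpha$&$2\alpha-2$&$2-\alpha$&$0$\\\hline
\end{tabular}
\end{table}

\section{Scheme example}\label{sec:example}

Take the channel of Corollary~\ref{cor:sym} with its helper and $\alpha=3/2$. We outline how $(d_1,d_2)=(3/4,0)$ is reached. Up to a constant factor, the inputs are
\[
x_1=2^{-L/4}u_1+2^{-L}\zeta,\qquad x_2=u_2,\qquad x_3=2^{-L/4}u_3 .
\]
Here $\zeta$ is fresh Gaussian noise, and $u_1,u_2,u_3$ come from independent Gaussian codebooks. The codeword $u_1$ carries the message, of $3/4$ GDoF. The codewords $u_2$ and $u_3$ carry random confusion messages, of $1/4$ and $1/2$ GDoF.

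At receiver 1, the signals $u_2,u_3,u_1,\zeta$ arrive at levels $3/2,\ 5/4,\ 3/4,\ 0$. The gaps equal the three rates, so the codewords can be decoded successively.

At receiver 2, the signals $u_1,u_3$ arrive at level $5/4$, $u_2$ arrives at level $1$, and $\zeta$ arrives at level $1/2$. The message is hidden if the randomness fills all levels up to $5/4$. The noise $\zeta$ fills those below $1/2$. Above level $1$ only $u_3$ can help, so it needs at least $1/4$ GDoF. Together, $u_2$ and $u_3$ need $5/4-1/2=3/4$ GDoF. Both requirements are met, and no signals are aligned.

This is the state with $s=(0,5/4)$ and $q_1=(1/4,0,1/4)$. The two requirements are $c_1(\{1,3\})=1/4$ and $c_1(\{1,2,3\})=3/4$. In general, the confusion rates must be large enough to cover $c_k$ and small enough to fit, with the messages, within $b_k$.

\section{Achievability}\label{sec:ach}

Fix $P$, a tuple $d\in\Dc^*$, and a finitely supported distribution on states that satisfies \eqref{eq:region}.

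\subsection{Codebook generation}

We use the following standard random coding bound twice. Consider a memoryless network with inputs $u_{ki}$, of which transmitter $i$ controls $(u_{ki})_k$, and outputs $Y_1,\dots,Y_K$. Fix a product input distribution with $\Imu(u;Y)<\infty$ under which every antenna has mean power below $1$. Write $u_{k\Sc}=(u_{ki})_{i\in\Sc}$.

\begin{lemma}\label{lm:code}
Let the message rates $R_{ki}\ge0$ and confusion rates $R'_{ki}\ge0$ satisfy
\begin{equation}\label{eq:mac}
R_k(\Sc)+R'_k(\Sc)<\Imu(u_{k\Sc};Y_k\mid u_{k\Sc^c})
\end{equation}
whenever the left side is positive. Put $\Delta_{k\Sc}=\Imu(u_{k\Sc};Y_{-k}\mid u_{-k})-R'_k(\Sc)$. Then there are codes of rates $R$, with powers below $1$ and vanishing error probability, such that
\[
\sum_k\Imu(w_k;Y_{-k}^n\mid w_{-k})\le2n\sum_k\max_\Sc\Delta_{k\Sc}+o(n).
\]
If the inputs are uniform on finite sets and $\Delta_{k\Sc}<0$ for all $k$ and all nonempty $\Sc$, the left side can be made to tend to zero.
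\end{lemma}
\begin{proof}
See Section~\ref{sec:code}.
\end{proof}

\subsection{Signal mapping and power allocation}

Choose a finite frame of time slots and assign a state to each slot, so that the empirical distribution is within $1/L$ of the given one in total variation. In each slot, antenna $j$ sends
\begin{equation}\label{eq:signal}
x_j=\frac1{2\sqrt K}\sum_{k=1}^K\Big(2^{-q_{kj}L}\,\tilde u_{kj}+2^{-p_{kj}L}\,\zeta_{kj}\Big).
\end{equation}
All $\tilde u_{kj}$ and $\zeta_{kj}$ are independent $\mathcal N(0,1)$, so the power is at most $1/2$. The $\zeta_{kj}$ are artificial noise. We regard one frame as one use of a memoryless network. Its input $u_{ki}$ consists of the symbols $\tilde u_{kj}$, $j\in\Tc_i$, over the frame, and its outputs are $Y_k=(y_k,G)$. Below, rates and mutual informations for this network are normalized per slot.

\begin{lemma}\label{lm:det}
If $F_{aj}=2^{\gamma_{aj}L}g_{aj}$ with $\gamma_{aj}\le\alpha_{aj}$, then $\frac12\E\log\det(I+FF^{\mathsf T})=L\,\nu[\gamma_{aj}]+O(1)$, uniformly in $\gamma$.
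\end{lemma}
\begin{proof}
See Section~\ref{sec:det}.
\end{proof}

Scaling the columns of $F$ by factors between two positive constants changes this quantity by $O(1)$.

Consider receiver $k$ in one slot. By \eqref{eq:state} and $p_{kj}\ge e_{kj}$, every term of \eqref{eq:signal} other than the $\tilde u_{kj}$ reaches antenna $a\in\Rc_k$ at level at most $s_a$. Given $G$, the covariance of these terms plus the noise is therefore at most $\eta\,\mathrm{diag}(4^{s_aL})$, for some $\eta=\eta(G)\ge1$ with $\E\eta=O(1)$. The factor $\eta$ costs at most $\frac12|\Rc_k|\,\E\log\eta=O(1)$ bits. Lemma~\ref{lm:det}, averaged over the frame, gives
\begin{equation}\label{eq:achb}
\Imu(u_{k\Sc};Y_k\mid u_{k\Sc^c})\ge L\,\E b_k(\Sc)-O(1).
\end{equation}

For the leakage, revealing the independent noises $\zeta_{-k}$ can only increase $\Imu(u_{k\Sc};Y_{-k}\mid u_{-k})$. Given $(u_{-k},\zeta_{-k})$, the inputs are independent Gaussians at depths $q_k$, up to constant factors. Given $u_{k\Sc}$ as well, their depths are $q_k^\Sc$. Two applications of Lemma~\ref{lm:det} give
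\begin{equation}\label{eq:achc}
\Imu(u_{k\Sc};Y_{-k}\mid u_{-k})\le L\,\E c_k(\Sc)+O(1).
\end{equation}

\subsection{Secure rate analysis}

For positive semidefinite matrices $Q_i$, the function $\Sc\mapsto\log\det(I+Q_0+\sum_{i\in\Sc}Q_i)$ is submodular. By Lemma~\ref{lm:det} with $L\to\infty$, the function $b_k(\Sc)$ is a limit of positive multiples of averages of such functions. The same holds for $\psi_{-k}(q_k^\Sc)$, with $\Sc^c$ in place of $\Sc$. Hence $b_k$ is submodular and $c_k$ is supermodular.

Frank's sandwich theorem \cite[Ch.~46]{Schrijver} states that if a supermodular function lies below a submodular one, and both vanish at $\emptyset$, then an additive set function lies between them. By \eqref{eq:region}, there are thus numbers $r_{ki}$ with
\begin{equation}\label{eq:sandwich}
\E c_k(\Sc)\le r_k(\Sc)\le\E b_k(\Sc)-d_k(\Sc)\qquad\text{for all }\Sc .
\end{equation}
They are nonnegative because $c_k\ge0$.

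Set $R_{ki}=(d_{ki}L-\kappa_0)^+$ and $R'_{ki}=(r_{ki}L-\kappa_0)^+$. Whenever $R_k(\Sc)+R'_k(\Sc)$ is positive, it is at most $L\,\E b_k(\Sc)-\kappa_0$. So \eqref{eq:achb} implies \eqref{eq:mac} for a large enough constant $\kappa_0$. By \eqref{eq:achc} and \eqref{eq:sandwich}, every $\Delta_{k\Sc}$ is at most a constant. Lemma~\ref{lm:code} and Fano's inequality now give a code, of some length $m$ slots, with
\[
\Hen(w_k\mid Y_k)\le m,\qquad\Imu(w_k;Y_{-k}\mid w_{-k})\le m\kappa_1,\qquad \kappa_1=O(1).
\]

To remove the remaining leakage, regard this code as one use of a new network with uniform inputs $w_{ki}$. Inputs with $R_{ki}\le\kappa_1+3$ are drawn at random and absorbed into the channel. Give each remaining input the confusion rate $m(\kappa_1+1)$ and the message rate $m(R_{ki}-\kappa_1-3)$. For a nonempty set $\Sc$ of these inputs, the left side of \eqref{eq:mac} is at most $mR_k(\Sc)-2m$ and the right side is at least $mR_k(\Sc)-m$. Also $\Delta_{k\Sc}\le-m$. The last part of Lemma~\ref{lm:code} makes the leakage tend to zero. Since the messages are independent, dropping the conditioning on $w_{-k}$ cannot increase it. This proves Theorem~\ref{thm:main}(a) for any $\kappa\ge\kappa_0+\kappa_1+3$.

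\section{Proof of Lemma~\ref{lm:code}}\label{sec:code}

Draw all codewords $u_{ki}^n(w_{ki},w'_{ki})$ independently, with i.i.d.\ symbols. The transmitters choose the confusion indices $w'_{ki}$ uniformly. After averaging over the codebooks of the other receivers, receiver $k$ faces a memoryless multiple access channel. Its mean error probability vanishes by \eqref{eq:mac}.

Let $V=(Y_{-k},u_{-k})$, and let $\mathcal C_k$ denote the codebooks for receiver $k$. Revealing the other receivers' confusion indices bounds the mean leakage by
\[
\Imu(w_k;V^n\mid\mathcal C_k)\le\E\,D\big(P_{V^n|w_k,\mathcal C_k}\,\big\|\,P_V^{\otimes n}\big).
\]
The likelihood ratio in this divergence is an average over all tuples of confusion indices. Condition on the transmitted codewords and on $V^n$, and let $\imath_\Sc$ be the information density of $u_{k\Sc}^n$ and $V^n$. The term of a tuple that agrees with the transmitted one exactly on $\Sc$ has conditional mean $2^{\imath_\Sc}$. Such tuples form a fraction at most $2^{-nR'_k(\Sc)}$ of all tuples. By Jensen's inequality, as in \cite{HK}, the mean leakage is at most
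\begin{equation}\label{eq:resolve}
\E\log\Big(1+\sum_{\Sc\ne\emptyset}2^{\imath_\Sc-nR'_k(\Sc)}\Big).
\end{equation}
By the law of large numbers in $L^1$, this is at most $n\max_\Sc\Delta_{k\Sc}+o(n)$, where $\Delta_{k\emptyset}=0$.

For uniform finite inputs, the single-letter information density $\imath$ is bounded above. If $\Delta_{k\Sc}<0$, then $\E2^{\theta(\imath-R'_k(\Sc))}<1$ for small $\theta\in(0,1)$. Since $\ln(1+\sum\xi_\Sc)\le\theta^{-1}\sum\xi_\Sc^\theta$ for $\xi_\Sc\ge0$, the bound \eqref{eq:resolve} then decays exponentially.

With probability at least $1/2$, the total leakage of the random code is at most twice its mean. Its error probability tends to zero in probability, and its powers tend to their means in probability. One sequence of codes therefore has all the stated properties.

\section{Proof of Lemma~\ref{lm:det}}\label{sec:det}

By the Cauchy--Binet formula, $\det(I+FF^{\mathsf T})$ is the sum of the squares of all square minors of $F$, including the empty minor $1$. Each has second moment $O(4^{L\nu})$, so Jensen's inequality gives the upper bound.

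For the lower bound, choose positive entries of $\gamma$ that attain $\nu$, and let $F'$ be the submatrix on their rows and columns. For a chosen entry $(a,j)$,
\[
\det F'=\pm2^{\gamma_{aj}L}g_{aj}\det F''+\xi,
\]
where $F''$ omits row $a$ and column $j$, and neither $F''$ nor $\xi$ involves $g_{aj}$. For every real $\beta$,
\[
\E\log|g_{aj}+\beta|\ge-\int_0^\infty\Pr\big[|g_{aj}+\beta|<2^{-v}\big]\,dv\ge-\frac{2\rho}{\ln2}.
\]
Conditioning on the other gains and using induction on the size of $F'$ gives $\E\log|\det F'|\ge L\nu-O(1)$.

\section{Converse}\label{sec:conv}

Fix $P$ and a sequence of codes achieving the rates $R$. We write $X\lesssim Y$ for $X\le Y+O(n\log L)+o(n)$, where $o(n)$ refers to $n\to\infty$ at this $P$. For a nonnegative array $s$, let $|s|$ be the sum of its entries over antennas and time.

For a possibly random array of depths $v_j(t)\in[0,A]$, define the quantized inputs
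\[
x[v]\defeq\big(\lfloor2^{v_j(t)L}x_j(t)\rfloor\big)_{j\in\Tc,\,t\in[n]} .
\]
Let $x_\Sc$ and $x_\Sc[v]$ be the restrictions of $x$ and $x[v]$ to $\Tc_\Sc$. The power constraint gives $\Hen(x[0])=O(n)$.

We need three elementary bounds. Let $\Omega$ be discrete, let $(x,\Omega)$ be independent of $(G,z)$, and let $v,v'$ be functions of $\Omega$. Then
\begin{align}
\Hen(x_\Sc[v']\mid x_\Sc[v],\Omega)&\le L\,\E\sum_t\sum_{j\in\Tc_\Sc}(v'_j(t)-v_j(t))^++O(n),\label{eq:Q}\\
\hen(y_\Bc\mid x[v],\Omega,G)&\le L\,\E\sum_t\psi_\Bc(v(t))+O(n).\label{eq:U}
\end{align}
Here $y_\Bc$ denotes the outputs of the antennas in $\Bc\subseteq\Rc$. Bound \eqref{eq:Q} holds because each coordinate has at most $3\cdot2^{(v'-v)^+L}$ possible values. For \eqref{eq:U}, the conditional covariance of $x(t)$ is at most $|\Tc|\,\mathrm{diag}(4^{-v_j(t)L})$; apply the Gaussian maximum entropy bound and then Lemma~\ref{lm:det}, conditionally on $\Omega$. Finally, by the definition of $\nu$,
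\begin{equation}\label{eq:W}
\psi_\Bc(v)\le\sum_{a\in\Bc}s_a\qquad\text{if }s_a\ge(\alpha_{aj}-v_j)^+\text{ for all }a\in\Bc,\ j\in\Tc .
\end{equation}

Let $\Gamma$ be the grid of $\lceil AL\rceil+1$ equally spaced points from $0$ to $A$. The next lemma is the key step. It holds for every input distribution that meets the power constraint.

\begin{lemma}\label{lm:floor}
Let $\Bc\subseteq\Rc$ be nonempty. Let $\Omega$ be discrete, with $(x,\Omega)$ independent of $(G,z)$. There is a floor array $s\in\Gamma^{\Bc\times[n]}$, a function of $(x,\Omega)$, with the following property. Put $e_j(t)=\max_{a\in\Bc}(\alpha_{aj}-s_a(t))^+$ and $T=(s,x[e])$. Then
\begin{align}
\Hen(T\mid y_\Bc,\Omega,G)&\le O(n\log L),\label{eq:decode}\\
\hen(y_\Bc\mid T,\Omega,G)&\ge L\,\E|s|-O(n\log L).\label{eq:drown}
\end{align}
\end{lemma}
\begin{proof}
See Section~\ref{sec:floor}.
\end{proof}

Thus the part of every input above the floor can be recovered from the output, up to $O(\log L)$ bits per slot. Given these parts, the output has essentially the entropy of Gaussian noise at the floor.

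\subsection{The floor of each receiver}

Apply Lemma~\ref{lm:floor} with $\Bc=\Rc_k$ and $\Omega=w_k$, and call the result $s_k$, $e_k$, $T_k$. By \eqref{eq:U}, \eqref{eq:W} and \eqref{eq:drown},
\begin{equation}\label{eq:squeeze}
L\,\E|s_k|\lesssim\hen(y_k\mid T_k,w_k,G)\le\hen(y_k\mid T_k,G)\lesssim L\,\E|s_k| .
\end{equation}
Hence $\Imu(w_k;y_k\mid T_k,G)\lesssim0$. Fano's inequality gives $\Hen(w_k\mid y_k,G)=o(n)$, and $(w_k,T_k)$ is independent of $G$. Together with \eqref{eq:decode}, these facts yield
\begin{equation}\label{eq:T}
\Hen(w_k\mid T_k)\lesssim0,\qquad\Hen(T_k\mid y_k,G)\lesssim0 .
\end{equation}
The second bound and \eqref{eq:squeeze} imply
\begin{equation}\label{eq:total}
\hen(y_k\mid G)=\Imu(T_k;y_k\mid G)+\hen(y_k\mid T_k,G)\gtrsim\Hen(T_k)+L\,\E|s_k| .
\end{equation}

\subsection{The joint floor of the other receivers}

Apply Lemma~\ref{lm:floor} again, with $\Bc=\Rc\setminus\Rc_k$ and $\Omega=T_{-k}$, and call the result $s'_k$, $e'_k$, $T'_k$. Define
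\[
q_{kj}(t)\defeq\max\Big\{e'_{kj}(t),\ \max_{\ell\ne k}e_{\ell j}(t)\Big\}.
\]
At each time $t$, the floors $s_1(t),\dots,s_K(t)$ and the depths $q(t)$ satisfy \eqref{eq:state}. They form a random state, whose values of $b_k$ and $c_k$ we denote by $b_k(\Sc,t)$ and $c_k(\Sc,t)$.

Put $Z_k=(T'_k,T_{-k})$, which determines $x[q_k]$. By \eqref{eq:decode} and \eqref{eq:T}, $\Hen(Z_k\mid y_{-k},G)\lesssim0$. The secrecy constraint \eqref{eq:secrecy} therefore gives
\begin{equation}\label{eq:Z}
\Imu(w_k;Z_k,y_{-k}\mid G)\lesssim0 .
\end{equation}
Using \eqref{eq:Z}, \eqref{eq:drown} and \eqref{eq:W} in turn,
\begin{equation}\label{eq:Zdrown}
\hen(y_{-k}\mid Z_k,w_k,G)\gtrsim\hen(y_{-k}\mid Z_k,G)\gtrsim L\,\E|s'_k|\ge L\,\E\sum_t\psi_{-k}(q_k(t)).
\end{equation}

Let $\Theta=(s_k,s'_k)_{k\in[K]}$ collect all the floors. It may depend on all inputs and messages. However, its entries lie in $\Gamma$, so $\Hen(\Theta)=O(n\log L)$, and conditioning on it lowers any entropy by at most this amount. Fix $k$ and $\Sc$, and put
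\[
C=(\Theta,x[q_k]),\qquad X=x_\Sc[e_k],\qquad w=(w_{ki})_{i\in\Sc}.
\]
Since $C$ is a function of $(Z_k,\Theta)$, bounds \eqref{eq:Z} and \eqref{eq:Zdrown} give
\begin{equation}\label{eq:C}
\Hen(w\mid C)\gtrsim nR_k(\Sc),\qquad\hen(y_{-k}\mid C,w_k,G)\gtrsim L\,\E\sum_t\psi_{-k}(q_k(t)).
\end{equation}
Moreover, the transmitters are independent, so $\Imu(w,x_\Sc;x_{\Sc^c}\mid\Theta)\le\Hen(\Theta)$. Any discrete functions $U,V$ of $(w,x_\Sc,\Theta)$ therefore satisfy
\begin{equation}\label{eq:indep}
\Hen(U\mid V,\Theta)\lesssim\Hen(U\mid V,\Theta,x_{\Sc^c}).
\end{equation}
We now bound $\Hen(X\mid C)$ from both sides.

\subsection{Lower bound from secrecy}

The variables $(X,\Theta,x_{\Sc^c})$ determine $T_k$. By \eqref{eq:indep} and \eqref{eq:T}, $\Hen(w\mid X,\Theta)\lesssim0$. With \eqref{eq:C}, this gives $\Imu(w;X\mid C)\gtrsim nR_k(\Sc)$.

Next, $(C,X)$ determines $x[q_k^\Sc]$. By \eqref{eq:C} and \eqref{eq:U},
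\[
\Hen(X\mid C,w_k)\ge\hen(y_{-k}\mid C,w_k,G)-\hen(y_{-k}\mid C,X,w_k,G)\gtrsim L\,\E\sum_tc_k(\Sc,t).
\]
Adding the two bounds,
\begin{equation}\label{eq:lower}
\Hen(X\mid C)\ge\Imu(w;X\mid C)+\Hen(X\mid C,w_k)\gtrsim nR_k(\Sc)+L\,\E\sum_tc_k(\Sc,t).
\end{equation}

\subsection{Upper bound from decodability}

Egerv\'ary's theorem \cite[Ch.~17]{Schrijver} states that $\nu[\gamma_{aj}]$ is the minimum of $\sum_a\lambda_a+\sum_j\mu_j$ over all $\lambda,\mu\ge0$ with $\lambda_a+\mu_j\ge\gamma_{aj}$. We can thus choose nonnegative arrays $\lambda,\mu$, as functions of $\Theta$, such that
\[
\lambda_a(t)+\mu_j(t)\ge\alpha_{aj}-s_{ka}(t)-q_{kj}(t)\quad(a\in\Rc_k,\ j\in\Tc_\Sc),\qquad|\lambda|+|\mu|=\sum_tb_k(\Sc,t).
\]
Raise the floor of receiver $k$ by $\lambda$, and let
\[
v_j(t)=\max_{a\in\Rc_k}\big(\alpha_{aj}-s_{ka}(t)-\lambda_a(t)\big)^+,\qquad j\in\Tc .
\]
Then $v\le e_k$, and $v_j(t)\le q_{kj}(t)+\mu_j(t)$ for $j\in\Tc_\Sc$. By \eqref{eq:U} and \eqref{eq:W},
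\[
\hen(y_k\mid G)\le\Hen(\Theta,x[v])+\hen(y_k\mid\Theta,x[v],G)\lesssim\Hen(x[v]\mid\Theta)+L\,\E|s_k|+L\,\E|\lambda| .
\]
Comparison with \eqref{eq:total} gives $\Hen(x[e_k]\mid\Theta)-\Hen(x[v]\mid\Theta)\lesssim L\,\E|\lambda|$. By \eqref{eq:Q}, $\Hen(x[v]\mid x[e_k],\Theta)=O(n)$. It follows that
\begin{equation}\label{eq:band}
\Hen(x[e_k]\mid x[v],\Theta)\lesssim L\,\E|\lambda| .
\end{equation}
Now \eqref{eq:indep}, the chain rule, \eqref{eq:Q} and \eqref{eq:band} give
\begin{align}
\Hen(X\mid C)&\lesssim\Hen(X\mid x_\Sc[q_k],\Theta,x_{\Sc^c})\nonumber\\
&\le\Hen(x_\Sc[v]\mid x_\Sc[q_k],\Theta)+\Hen(x[e_k]\mid x[v],\Theta)\nonumber\\
&\lesssim L\,\E\big(|\mu|+|\lambda|\big)=L\,\E\sum_tb_k(\Sc,t).\label{eq:upper}
\end{align}

\subsection{Combining the bounds}

Take the random state at a uniformly chosen time. Its distribution is the same for all $k$ and $\Sc$. For large $n$, \eqref{eq:lower} and \eqref{eq:upper} give
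\[
R_k(\Sc)/L\le\E\big[b_k(\Sc)-c_k(\Sc)\big]+O\big((\log L)/L\big)\qquad\text{for all }k,\Sc .
\]
Consider the conditions $f\in\mathcal P$, $d\ge0$ and $d_k(\Sc)\le f_{k\Sc}$ on a pair $(d,f)$. They form a feasible finite system of linear inequalities that does not depend on $P$. The pair $(R/L,\E\varphi)$ violates it by at most $O((\log L)/L)$. By Hoffman's theorem \cite{Hoffman}, the distance to the solution set of such a system is at most a constant times the largest violation. Hence $R/L$ is within $O((\log L)/L)$ of $\Dc^*$. This proves Theorem~\ref{thm:main}(b).

\section{Proof of Lemma~\ref{lm:floor}}\label{sec:floor}

Condition on a value of $(\Omega,x[0])$, and let $\pi$ be the conditional law of $x$. Let $\phi$ be the standard Gaussian density. Given $G$, the density of $y_\Bc$ is a mixture of Gaussians with mixing law $\pi$. Evaluate it at the actual output, and apply Jensen's inequality to $(G,z)$ with $x$ fixed. The independence over $(a,t)$ gives
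\begin{equation}\label{eq:jensen}
\hen(y_\Bc\mid G)\ge-\int\pi(dx)\,\log\int\pi(dx')\prod_{a,t}\E\,\phi\Big(z_a(t)+\sum_j2^{\alpha_{aj}L}g_{aj}(t)\big(x_j(t)-x'_j(t)\big)\Big).
\end{equation}

Fix $x,x'$. Because $x[0]=x'[0]$, their coordinates differ by less than $1$. Put
\[
D_a(t)=\max_j2^{\alpha_{aj}L}|x_j(t)-x'_j(t)|\le2^{AL},
\]
and let $\sigma_a(t)$ be the least point of $\Gamma$ with $D_a(t)\le2^{\sigma_a(t)L}$. We claim that the factor $(a,t)$ in \eqref{eq:jensen} is at most $2\rho\,2^{-\sigma_a(t)L}$. If $\sigma_a(t)=0$, this holds since $\phi\le1$. Otherwise, integrating over the gain that attains the maximum bounds the factor by $\rho/D_a(t)$. The spacing of $\Gamma$ is at most $1/L$, so $D_a(t)\ge2^{\sigma_a(t)L-1}$, and the claim follows.

For any $\sigma\in\Gamma^{\Bc\times[n]}$, let $e^\sigma_j(t)=\max_{a\in\Bc}(\alpha_{aj}-\sigma_a(t))^+$. For the $\sigma$ just defined, $|x_j(t)-x'_j(t)|\le2^{-e^\sigma_j(t)L}$. So $x[e^\sigma]$ and $x'[e^\sigma]$ differ by at most $1$ in every coordinate. For an integer array $\xi$, define
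\[
N(\sigma,\xi)=\pi\big\{x':\|x'[e^\sigma]-\xi\|_\infty\le1\big\}.
\]
Splitting the inner integral of \eqref{eq:jensen} according to $\sigma$, we bound it by
\[
(2\rho)^{n|\Bc|}\sum_\sigma2^{-L|\sigma|}N(\sigma,x[e^\sigma])\le(2\rho|\Gamma|)^{n|\Bc|}\max_\sigma2^{-L|\sigma|}N(\sigma,x[e^\sigma]).
\]
Define $s$ to be the first maximizer in a fixed ordering. It is a function of $(x,\Omega)$. With $T=(s,x[e^s])$, we obtain
\[
\hen(y_\Bc\mid G)\ge L\,\E|s|-\E\log N(T)-O(n\log L).
\]
The total weight is $\sum_{\sigma,\xi}N(\sigma,\xi)=|\Gamma|^{n|\Bc|}\,3^{n|\Tc|}$. The nonnegativity of relative entropy therefore gives $-\E\log N(T)\ge\Hen(T)-O(n\log L)$.

Now average over $(\Omega,x[0])$. Since $\Hen(x[0])=O(n)$,
\[
\hen(y_\Bc\mid\Omega,G)\ge\hen(y_\Bc\mid\Omega,x[0],G)\ge\Hen(T\mid\Omega)+L\,\E|s|-O(n\log L).
\]
The left side equals $\Hen(T\mid\Omega)-\Hen(T\mid y_\Bc,\Omega,G)+\hen(y_\Bc\mid T,\Omega,G)$. Hence
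\[
\hen(y_\Bc\mid T,\Omega,G)-\Hen(T\mid y_\Bc,\Omega,G)\ge L\,\E|s|-O(n\log L).
\]
This proves \eqref{eq:drown}. By \eqref{eq:U} and \eqref{eq:W}, the first term is at most $L\,\E|s|+O(n)$, which proves \eqref{eq:decode}.

\section{Conclusion}

Under finite precision CSIT, every secure code for a one-hop network induces a set of floors and depths, and Gaussian signaling with these parameters does as well in GDoF. This gives the secure GDoF region for all link strengths, and shows that helpers can remove the secrecy penalty of an interference channel exactly when time-shared TIN is optimal. Two questions are not settled here. One is the weaker requirement in which three or more receivers do not pool their observations; our region is then only an inner bound. The other is channel uncertainty that shrinks with $P$ or stays constant over time.

\appendices

\section{Proof of Corollary~\ref{cor:tin}}\label{app:tin}

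Take $\Sc=\{k\}$ in \eqref{eq:region} and put $v_k=q_{kk}$. Since $c_k\ge0$, we get $d_k\le\E(\alpha_{kk}-v_k-s_k)^+$. By \eqref{eq:state}, $s_k\ge(\alpha_{kj}-v_j)^+$ for every user $j\ne k$. Hence $d\in\Dc_{\rm TIN}$.

Conversely, let helper $\ell$ have strength $A$ to receiver $\ell$ and strength $0$ to the others. Given $v$, set $s_k=\max_{j\ne k}(\alpha_{kj}-v_j)^+$, with $j$ ranging over the users. For receiver $k$, use depth $v_k$ at user $k$, depth $A-s_\ell$ at each helper $\ell\ne k$, and depth $A$ elsewhere. This is a state.

By \eqref{eq:W}, $\psi_{-k}(q_k)\le\sum_{\ell\ne k}s_\ell$. Matching each receiver $\ell\ne k$ with its helper attains this sum. It still does so for $q_k^\Sc$, because these helpers have $e_{kj}=0$ and keep their depths. Thus $c_k\equiv0$. Also $b_k(\Sc)\ge(\alpha_{kk}-v_k-s_k)^+$ whenever $k\in\Sc$. So every point of \eqref{eq:tin} satisfies \eqref{eq:region}, and convexity gives $\Dc=\Dc_{\rm TIN}$.

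The last assertion follows because $\Dc_{\rm TIN}$ is always achievable without secrecy.

\section{Proof of Corollary~\ref{cor:sym}}\label{app:sym}

Here $M=3$ with the helper and $M=2$ without it. Put $\delta=|1-\alpha|$ and $\varphi_k=b_k-c_k$.

\emph{Upper bounds.} Fix a state, and let $\theta=s_2-s_1$ and $\tau=\psi_{-1}(q_1)$. By \eqref{eq:state}, $\tau\le s_2$. Any signal reaches the two receivers at levels that differ by at most $\delta$. Therefore
\begin{equation}\label{eq:bc}
b_1([M])\le(\tau-s_1+\delta)^+,\qquad c_1([M])\ge(\tau-s_1-\delta)^+ .
\end{equation}
With $\chi(x)=\min\{x^+,2\delta\}$, we get $\varphi_1([M])\le\chi(\delta+\theta)$, and symmetrically $\varphi_2([M])\le\chi(\delta-\theta)$. These two bounds add up to $2\delta$, so $d_{\rm sum}\le2\delta$.

Now let $\alpha\ge1$. Since $\tau\ge\alpha-q_{11}$,
\begin{equation}\label{eq:single}
\varphi_1(\{1\})\le b_1(\{1\})=(1-s_1-q_{11})^+\le(\tau-s_1-\delta)^+ .
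\end{equation}
So $\varphi_1(\{1\})>0$ requires $\theta>\delta$, and $\varphi_2(\{2\})>0$ requires $\theta<-\delta$. At most one of them is positive, and hence $d_{\rm sum}\le1$.

By \eqref{eq:bc} and \eqref{eq:single}, $\varphi_k(\{k\})+\varphi_k([M])\le b_k([M])\le\alpha$. Consider the sum of these four terms over $k=1,2$. If $|\theta|>\delta$, both terms of one user are nonpositive, so the sum is at most $\alpha$. If $|\theta|\le\delta$, it is at most $2\delta$, which is at most $\alpha$ when $\alpha\le2$. Taking expectations gives $2d_{\rm sum}\le\alpha$ for $1\le\alpha\le2$.

Without the helper, suppose that $b_1(\{1\})>0$. Then $p_{11}=1-s_1$, so
\[
c_1(\{1\})\ge\alpha-q_{11}-\max\{1,\delta+s_1\}.
\]
This gives $\varphi_1(\{1\})\le(2-\alpha)^+$, and the same holds for user 2. Since at most one of the two is positive, $d_{\rm sum}\le(2-\alpha)^+$.

\emph{Matching states.} For $\alpha\le1$, take $s_1=s_2=0$, $q_1=e_2$ and $q_2=e_1$. Then $c_1\equiv c_2\equiv0$, and $d_1=d_2=1-\alpha$ satisfies \eqref{eq:region}.

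For $\alpha\ge1$ with the helper, put $d=\min\{2\delta,\alpha/2,1\}$ and take
\[
s=(0,\delta+d),\qquad q_1=\big(1-d,\ (1-\delta-d)^+,\ 1-d\big),\qquad q_2=(A,A,A).
\]
Then $\varphi_2\equiv0$. At depths $q_1$, the three signals reach receiver 1 at levels $(d,\min\{\alpha,2\delta+d\},\delta+d)$ and receiver 2 at levels $(\delta+d,\min\{1,\delta+d\},\delta+d)$. At depths $p_1$, they reach receiver 2 at levels at most $(\delta,0,0)$, with equality in the first entry. Thus $c_1(\Sc)=0$ unless $\Sc\supseteq\{1,3\}$. For the two remaining sets,
\[
\varphi_1(\{1,3\})\ge\min\{1,\delta+d\}\ge d,\qquad\varphi_1([3])\ge\min\{\alpha,2\delta+d\}-d\ge d .
\]
So $(d,0)$ is achievable.

Without the helper, only $1\le\alpha<2$ remains. Use the same state with transmitter 3 deleted and $d=\min\{2\delta,2-\alpha\}$. Now $\delta+d\le1$, so both signals reach receiver 2 at level $\delta+d$. Hence $c_1(\{1\})=c_1(\{2\})=0$ and $\varphi_1([2])=2\delta\ge d$. Again $(d,0)$ is achievable.

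\end{document}
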